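\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\ha}[1]{\widehat{#1}}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{0pt}
{-3.5ex plus -1ex minus -.2ex}{1.0ex plus .2ex}{\large\bf}}
\renewcommand\subsection{\@startsection{subsection}{2}{0pt}
{2.5ex plus 1ex minus .2ex}{-1em}{\bf}}
\makeatother
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
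\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\setcounter{section}{-1}

\title{\Large\bf A short proof of the perfectness of crystals\\
fixed by a diagram automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naito and Sagaki proved that the fixed points of a diagram automorphism in a
suitable tensor product of perfect Kirillov-Reshetikhin crystals of
simply-laced type form a perfect crystal of twisted type. We give a short
proof of their theorem, which uses no energy function and applies to every
perfect crystal on which the automorphism acts.
\end{abstract}

\section{Introduction.}

Kirillov-Reshetikhin (KR) modules are expected to supply perfect crystals
for all quantum affine algebras, but a uniform construction of their
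crystals is still lacking (see \cite{JS} for a recent account). Diagram
automorphisms offer a way from the simply-laced types to the twisted ones.
Let $\Fg$ be a simply-laced affine Lie algebra, $\omega$ a nontrivial diagram
automorphism fixing the vertex $0$, and $\ha{\Fg}$ the orbit Lie algebra.
Suppose that the KR crystals $\CB^{k,s}$, with $k$ in the $\omega$-orbit of a
vertex $i\ne0$, exist and are perfect of level $s$. Naito and Sagaki
\cite[Theorem~2.4.1]{NS3} proved that the set $\ha{\CB}^{i,s}$ of
$\omega$-fixed points in their tensor product is a perfect
$U_q'(\ha{\Fg})$-crystal of level $s$. The purpose of this paper is to
simplify the proof of this theorem.

Let us explain where the difficulty lies. A perfect crystal is required to be
simple; in particular, its extremal elements must form one Weyl group orbit.
The Weyl group $\ha{W}$ of $\ha{\Fg}$ has infinite index in the Weyl group
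$W$ of $\Fg$, so a fixed element might be extremal for $\ha{W}$ without being
extremal for $W$. In \cite[\S3.3, \S4.2]{NS3} this is excluded by
contradiction. One shows that taking fixed points commutes with tensor
products, obtains an energy function on the tensor square from the theory of
$R$-matrices, separates two dominant weights by a $\ha{W}$-conjugate of the
$0$-th coroot, and computes that the energy function would be unbounded.

Our argument is direct, and stays inside the given crystal. The operators
$e_j^{\max}$ satisfy the braid relations, and so define operators
$e_w^{\max}$, $w\in W$. Let $b$ be a fixed element that is highest for the
classical subalgebra. Some $e_w^{\max}b$ is extremal. We extend $w$ on the
left to an $\omega$-invariant translation $z$. Then $e_z^{\max}b$ is still
extremal, and, $z$ being invariant, it is reached from $b$ by the operators
of $\ha{\Fg}$. It follows at once that the two notions of extremality agree
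(Theorem~\ref{thm:ext}). No module enters this argument, so we obtain the
theorem for an arbitrary perfect crystal with an action of $\omega$
(Theorem~\ref{thm:general}).

We should say which ingredients come from earlier work.
Lemma~\ref{lem:reach} is due to Akasaka and Kashiwara \cite{AK}; we keep the
first half of their proof and shorten the second. The description of fixed
points by paths in \S\ref{subsec:reg} is due to Naito and Sagaki
\cite{NS1}, \cite{NS2} (see also \cite{Kas3}); it is quoted in \cite{NS3},
and we include a brief proof. The easy argument of \S\ref{subsec:bij} is
essentially that of \cite[\S4.3]{NS3}. The two halves of Lemma~\ref{lem:weyl}
are familiar in the theory of Coxeter groups (cf.\ \cite{Wa} and \cite{St}),
and the level-zero action of the $0$-Hecke monoid is studied in \cite{HST}.
What we add is the use of these tools in \S\ref{subsec:ext}. Among related
results, none of which is used here, we mention the study of fixed points in
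the crystal bases of extremal weight modules \cite{NS4}, and the proofs of
perfectness \cite{FOS} and simplicity \cite{O} of KR crystals of
nonexceptional types by means of explicit models.

In \S\ref{sec:crystal} we collect the definitions and the standard facts that
we need. In \S\ref{sec:main} we describe the crystals $\ha{\CB}^{i,s}$ and
state the main result. In \S\ref{sec:fixed} we prove that the fixed point
subset of a regular crystal is regular, and determine its extremal elements.
The main result is deduced in \S\ref{sec:proof}.

\section{Preliminaries on affine crystals.}
\label{sec:crystal}

\subsection{Notation.}
Let $\Fg$ be an affine Lie algebra with Cartan matrix $(a_{jk})_{j,k\in I}$
and special vertex $0$ as in \cite{Kac}, and put $I_0:=I\setminus\{0\}$. We
write $\alpha_j$, $h_j$, $\Lambda_j$, $r_j$ for the simple roots, simple
coroots, fundamental weights and simple reflections, $\delta$ for the null
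root, and $c=\sum_j a_j^\vee h_j$ for the canonical central element. All
$a_j^\vee$ are positive, and $a_0^\vee=1$. Crystals have weights in
$P_{\cl}=\bigoplus_j\BZ\Lambda_j$; the image of $\alpha_j$ in $P_{\cl}$ is
again denoted by $\alpha_j$. The level of $\mu\in P_{\cl}$ is $\mu(c)$, and
$(P_{\cl}^+)_s$ is the set of dominant weights of level $s$.

Let $W$ be the Weyl group and $\ell$ its length function. For
$J\subsetneq I$, put $W_J:=\langle r_j\mid j\in J\rangle$, and call $\mu$
$J$-dominant if $\mu(h_j)\ge0$ for $j\in J$. On weights of level zero, $W$
acts through the finite group $W_{I_0}$, so each orbit contains exactly one
$I_0$-dominant weight \cite[\S6.5]{Kac}.

\subsection{Regular, simple and perfect crystals.}
We follow the conventions of \cite{NS3}. The Kashiwara operators are $e_j$
and $f_j$, and they take the value $\theta$ where they vanish. The numbers
$\ve_j(b)$ and $\vp_j(b)$ count how often $e_j$ and $f_j$ can be applied to
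$b$. We put $\ve(b):=\sum_j\ve_j(b)\Lambda_j$ and
$\vp(b):=\sum_j\vp_j(b)\Lambda_j$, so that $\wt b=\vp(b)-\ve(b)$, and
\[
e_j^{\max}b:=e_j^{\ve_j(b)}b,\qquad f_j^{\max}b:=f_j^{\vp_j(b)}b.
\]

A $U_q'(\Fg)$-crystal $\CB$ is \emph{regular} if, for each $J\subsetneq I$,
every connected component for the operators indexed by $J$ is isomorphic to
the crystal base $\CB_J(\lambda)$ of an irreducible $U_q(\Fg_J)$-module with
$J$-dominant highest weight $\lambda\in P_{\cl}$. In this case $W$ acts on
$\CB$, compatibly with weights, and $r_j$ acts by the map $S_j$ that reverses
every $j$-string \cite[\S7]{Kas2}. An element is \emph{extremal} if all the
products $\ve_j\vp_j$, $j\in I$, vanish on its $W$-orbit. Let $\Ext(\CB)$ be
the set of extremal elements. Clearly
\begin{equation}\label{eq:ends}
\ve_j(b)\vp_j(b)=0\quad\Longrightarrow\quad
\{e_j^{\max}b,\,f_j^{\max}b\}=\{b,\,S_jb\}.
\end{equation}
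Hence $e_j^{\max}$ and $f_j^{\max}$ keep an extremal element in its
$W$-orbit, and in particular preserve $\Ext(\CB)$.

\begin{dfn}
A regular crystal $\CB$ is \emph{simple} if
\begin{itemize}
\item[(S1)] $\CB$ is finite and all its weights have level zero;
\item[(S2)] $\Ext(\CB)$ is a single $W$-orbit;
\item[(S3)] no other element of $\CB$ has the same weight as a given
extremal element.
\end{itemize}
A simple crystal $\CB$ is \emph{perfect of level $s$} if $\ve(b)(c)\ge s$ for
all $b\in\CB$, and both $\ve$ and $\vp$ map
$\CB_{\min}:=\{b\mid\ve(b)(c)=s\}$ bijectively onto $(P_{\cl}^+)_s$.
\end{dfn}

\subsection{Standard facts.}
We use the following four published results.

\medskip\noindent
{\bf (F1)} (\cite{L1}, \cite{L2}; \cite{J}, \cite{Kas3}.)
A path is a continuous, piecewise linear map
$\eta:[0,1]\to\BR\otimes P_{\cl}$ with $\eta(0)=0$ and
$\wt\eta:=\eta(1)\in P_{\cl}$. For a continuous function $H$ on $[0,1]$, put
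$m[H](t):=\min_{[t,1]}H-\min_{[0,1]}H$. Given $\eta$ and $j$, let
$H(t):=\eta(t)(h_j)$ and $m:=m[H]$. The root operators are defined by
\[
f_j\eta:=\begin{cases}\eta-\min(1,m)\,\alpha_j&\text{if }m(1)\ge1,\\
\theta&\text{otherwise,}\end{cases}
\qquad e_j\eta:=(f_j\eta^\vee)^\vee,
\]
where $\eta^\vee(t):=\eta(1-t)-\eta(1)$ and $\theta^\vee:=\theta$. If
$J\subsetneq I$ and $\lambda$ is $J$-dominant, then the paths obtained from
$\eta_\lambda(t):=t\lambda$ by the root operators indexed by $J$ form a
crystal isomorphic to $\CB_J(\lambda)$, with highest element $\eta_\lambda$.

\medskip\noindent
{\bf (F2)} (\cite[\S3]{Kas1}, \cite[\S1]{L3}.)
If $r_{j_1}\cdots r_{j_l}$ is a reduced expression of the longest element of
$W_J$, then $e_{j_1}^{\max}\cdots e_{j_l}^{\max}$ maps all of
$\CB_J(\lambda)$ to its highest element. Dually,
$f_{j_1}^{\max}\cdots f_{j_l}^{\max}$ maps it to its lowest element.

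\medskip\noindent
{\bf (F3)} (\cite[Proposition~3.1.3]{BB}.)
Let $\Inv(w)$ be the set of positive real roots that $w\in W$ makes negative.
If $\Inv(w)\subset\Inv(z)$, then $\ell(z)=\ell(zw^{-1})+\ell(w)$.

\medskip\noindent
{\bf (F4)} (\cite[Lemma~1.10]{AK}; see Remark~\ref{rem:AK}.)
A tensor product of simple crystals is simple.

\subsection{Two lemmas.}
From here on $\Fg$ is of type $A_n^{(1)}$ ($n\ge2$), $D_n^{(1)}$ ($n\ge4$) or
$E_6^{(1)}$. Let $(\cdot\,,\cdot)$ be the invariant form with
$(\alpha_j,\alpha_j)=2$.

By (F2) for the two-element subsets $J$ of $I$, the idempotent maps
$e_j^{\max}$ on a regular crystal satisfy the braid relations. Therefore
$e_w^{\max}:=e_{j_1}^{\max}\cdots e_{j_l}^{\max}$ does not depend on the
reduced expression $w=r_{j_1}\cdots r_{j_l}$, every product of the
$e_j^{\max}$ is of this form, and
\begin{equation}\label{eq:mult}
e_{xw}^{\max}=e_x^{\max}e_w^{\max}\quad\text{if }\ell(xw)=\ell(x)+\ell(w).
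\end{equation}
We define $f_w^{\max}$ in the same way.

\begin{lem}[{\cite[Lemma~1.5]{AK}}]\label{lem:reach}
Let $\CB$ be a regular crystal satisfying {\rm(S1)}, and let $b\in\CB$. Then
$e_w^{\max}b$ is extremal for some $w\in W$.
\end{lem}

\begin{proof}
Put $Q(x):=(\wt x,\wt x)$ for $x\in\CB$. Since
$(\wt x,\alpha_j)=\vp_j(x)-\ve_j(x)$, we have
$Q(e_j^{\max}x)=Q(x)+2\ve_j(x)\vp_j(x)$. Among the elements $e_w^{\max}b$,
let $F$ be the set of those for which $Q$ is largest. Then $F$ is stable
under every $e_j^{\max}$, and every $\ve_j\vp_j$ vanishes on $F$. It remains
to show that $S_jF=F$ for all $j$.

If $x\in F$ and $(\wt x)(h_j)<0$, then $S_jx=e_j^{\max}x$ lies in $F$, and
$(\wt S_jx)(h_j)=-(\wt x)(h_j)$. So $\sigma:=\sum_{x\in F}\wt x$ satisfies
$\sigma(h_j)\ge0$, with equality only if $S_jF=F$. As
$\sum_ja_j^\vee\sigma(h_j)=\sigma(c)=0$, equality holds for all $j$.
\end{proof}

\begin{rem}\label{rem:AK}
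In \cite{AK}, simplicity means that there is a weight $\lambda$ of
multiplicity one such that the extremal weights lie in $W\lambda$ and all
weights lie in the convex hull of $W\lambda$. This is equivalent to the
definition above. Indeed, $\wt b$ lies on the segment joining
$\mu=\wt e_j^{\max}b$ to $r_j\mu$, so by Lemma~\ref{lem:reach} all weights
lie in the convex hull of the extremal ones.
\end{rem}

\begin{lem}\label{lem:tensor}
If $\CB_1$ and $\CB_2$ are perfect of level $s$, then so is
$\CB_1\otimes\CB_2$.
\end{lem}

\begin{proof}
It is simple by (F4). The tensor product rule gives
\[
\ve_j(b_1\otimes b_2)=\ve_j(b_1)+\max\bigl(0,\ \ve_j(b_2)-\vp_j(b_1)\bigr).
\]
Thus $\ve(b_1\otimes b_2)$ has level at least $s$, with equality exactly when
$b_1\in(\CB_1)_{\min}$ and $\ve_j(b_2)\le\vp_j(b_1)$ for all $j$. Comparing
levels, this means that $b_1\in(\CB_1)_{\min}$, $b_2\in(\CB_2)_{\min}$ and
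$\vp(b_1)=\ve(b_2)$. Such pairs correspond bijectively to $(\CB_1)_{\min}$,
and also to $(\CB_2)_{\min}$. They satisfy $\ve(b_1\otimes b_2)=\ve(b_1)$ and
$\vp(b_1\otimes b_2)=\vp(b_2)$, and the lemma follows.
\end{proof}

\section{Folding of perfect crystals.}
\label{sec:main}

\subsection{Orbit Lie algebras.}
Fix a nontrivial diagram automorphism $\omega:I\to I$ with $\omega(0)=0$. It
induces a linear map $\omega^*$ on roots and weights, with
$\omega^*\alpha_j=\alpha_{\omega(j)}$ and
$\omega^*\Lambda_j=\Lambda_{\omega(j)}$. Let $\ha{I}$ be a set of
representatives of the $\omega$-orbits, and put
$\ha{I}_0:=\ha{I}\setminus\{0\}$. For $j\in\ha{I}$, let $O_j$ be the orbit of
$j$, let $N_j:=\#O_j$ and $c_j:=\sum_{k\in O_j}a_{jk}$, and let $w_j$ be the
longest element of $W_{O_j}$. Either no two vertices of $O_j$ are adjacent
and $c_j=2$, or $O_j$ is of type $A_2$ and $c_j=1$. Put
\[
\ha{\Lambda}_j:=\sum_{k\in O_j}\Lambda_k,\qquad
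\ha{\alpha}_j:=\frac{2}{c_j}\sum_{k\in O_j}\alpha_k .
\]
The orbit Lie algebra $\ha{\Fg}$ is the affine Lie algebra with Cartan matrix
$(\ha{\alpha}_j(h_i))_{i,j\in\ha{I}}$ (see \cite{FSS}). The possibilities are
as follows.
\[
\begin{array}{c|ccccc}
\Fg&A_{2n-1}^{(1)}&A_{2n}^{(1)}&D_{n+1}^{(1)}&D_4^{(1)}&E_6^{(1)}\\[1mm]
\text{order of }\omega&2&2&2&3&2\\[1mm]
\ha{\Fg}&D_{n+1}^{(2)}&A_{2n}^{(2)}&A_{2n-1}^{(2)}&D_4^{(3)}&E_6^{(2)}
\end{array}
\]

Objects attached to $\ha{\Fg}$ carry a hat. We identify $\ha{P}_{\cl}$ with
the $\omega^*$-fixed part of $P_{\cl}$, so that $\ha{\Lambda}_j$ and
$\ha{\alpha}_j$ are the fundamental weights and simple roots of $\ha{\Fg}$;
this identification is called $P_\omega^*$ in \cite{NS3}. Then
\begin{equation}\label{eq:ident}
\mu(\ha{h}_j)=\mu(h_k)\quad(k\in O_j),\qquad \mu(\ha{c}\,)=\mu(c)
\qquad\text{for }\mu\in\ha{P}_{\cl}.
\end{equation}
For the second equality, note that
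$\sum_{j}\bigl(\sum_{k\in O_j}a_k^\vee\bigr)\ha{h}_j$ is annihilated by all
simple roots of $\ha{\Fg}$ and has coefficient $1$ at $\ha{h}_0$, and so
equals $\ha{c}$.

\subsection{Fixed point subsets.}
An \emph{action of $\omega$} on a $U_q'(\Fg)$-crystal $\CB$ is a bijection
$\omega:\CB\to\CB$, extended by $\omega(\theta)=\theta$, such that
\begin{equation}\label{eq:action}
\omega\circ e_j=e_{\omega(j)}\circ\omega,\qquad
\omega\circ f_j=f_{\omega(j)}\circ\omega,\qquad
\wt\circ\,\omega=\omega^*\circ\wt .
\end{equation}
Let $\CB^\omega$ be the set of fixed points. Its weights lie in
$\ha{P}_{\cl}$. For $j\in\ha{I}$ and $x\in\{e,f\}$, define the
$\omega$-Kashiwara operator
\[
\ti{x}_j:=\begin{cases}
x_j\,x_{\omega(j)}^2\,x_j&\text{if }c_j=1,\\
x_j\,x_{\omega(j)}\cdots x_{\omega^{N_j-1}(j)}&\text{if }c_j=2.
\end{cases}
\]
Let $\ha{\ve}_j(b)$ and $\ha{\vp}_j(b)$ count how often $\ti{e}_j$ and
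$\ti{f}_j$ can be applied to $b\in\CB^\omega$. We always consider
$\CB^\omega$ with the structure given by $\wt$, $\ti{e}_j$, $\ti{f}_j$,
$\ha{\ve}_j$, $\ha{\vp}_j$.

The case treated in \cite{NS3} is the following. Fix $i\in\ha{I}_0$ and
$s\ge1$. The KR module $W_s^{(k)}(\zeta)$ is the irreducible
$U_q'(\Fg)$-module whose $k$-th Drinfeld polynomial is
$\prod_{l=1}^s(1-\zeta q^{s+2-2l}u)$ and whose other Drinfeld polynomials
are $1$.

\begin{ass}\label{ass}
For some $\zeta\in\BC(q)^\times$, each of the modules $W_s^{(k)}(\zeta)$,
$k\in O_i$, has a crystal base $\CB^{k,s}$ that is perfect of level $s$.
\end{ass}

Put
$\ti{\CB}^{i,s}:=\CB^{i,s}\otimes\CB^{\omega(i),s}\otimes\cdots\otimes
\CB^{\omega^{N_i-1}(i),s}$. Twisting the modules by $\omega$ gives bijections
$\CB^{k,s}\to\CB^{\omega(k),s}$ satisfying \eqref{eq:action}. The map
$\omega$ on $\ti{\CB}^{i,s}$ is defined by applying these to all factors and
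then restoring the order of the factors by a crystal isomorphism, the
combinatorial $R$-matrix \cite[\S2.3]{NS3}. By construction it satisfies
\eqref{eq:action}, and this is all we shall use about it. Finally,
$\ha{\CB}^{i,s}:=(\ti{\CB}^{i,s})^\omega$.

\subsection{Main result.}

\begin{thm}[{\cite[Theorem~2.4.1]{NS3}}]\label{thm:main}
Under Assumption~\ref{ass}, the operators $\ti{e}_j$ and $\ti{f}_j$,
$j\in\ha{I}$, preserve $\ha{\CB}^{i,s}\cup\{\theta\}$, and $\ha{\CB}^{i,s}$
is a perfect $U_q'(\ha{\Fg})$-crystal of level $s$.
\end{thm}

By Lemma~\ref{lem:tensor}, $\ti{\CB}^{i,s}$ is perfect of level $s$. So
Theorem~\ref{thm:main} is a special case of the next theorem, in which $\CB$
need not come from a module.

\begin{thm}\label{thm:general}
Let $\CB$ be a perfect $U_q'(\Fg)$-crystal of level $s$ with an action of
$\omega$. Then the operators $\ti{e}_j$ and $\ti{f}_j$, $j\in\ha{I}$,
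preserve $\CB^\omega\cup\{\theta\}$, and $\CB^\omega$ is a perfect
$U_q'(\ha{\Fg})$-crystal of level $s$.
\end{thm}

\section{Fixed points in regular crystals.}
\label{sec:fixed}

\subsection{Regularity.}
\label{subsec:reg}
Call a path \emph{symmetric} if its values are fixed by $\omega^*$. Symmetric
paths are the same as paths for $\ha{\Fg}$.

\begin{lem}\label{lem:path}
Let $j\in\ha{I}$. On symmetric paths, $\ti{e}_j$ and $\ti{f}_j$ are the root
operators of $\ha{\Fg}$. Moreover $\ha{\ve}_j=\ve_k$ and $\ha{\vp}_j=\vp_k$
on such paths, for all $k\in O_j$.
\end{lem}

\begin{proof}
By the duality $\eta\mapsto\eta^\vee$, it suffices to treat $\ti{f}_j$ and
$\ha{\vp}_j$. Let $\eta$ be symmetric. The coroots $\ha{h}_j$ and $h_k$,
$k\in O_j$, all give the same function $H$. Put $m:=m[H]$ and
$p:=\min(1,m)$. If $m(1)<1$, all the lowering operators in question send
$\eta$ to $\theta$. So let $m(1)\ge1$. We must show that
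$\ti{f}_j\eta=\eta-p\,\ha{\alpha}_j$. This is clear if $c_j=2$, because then
$\alpha_k(h_{k'})=0$ for distinct $k,k'\in O_j$.

Let $c_j=1$ and $k:=\omega(j)$. We have $H-\min H\ge m$, and for every $t$
there is a $u\ge t$ with $H(u)-\min H=m(u)=m(t)$. Hence adding a function of
$m$ to $H$ or to $m$ gives the same $m[\,\cdot\,]$. In particular
\[
m[H+p]=m+p,\qquad m[H-2p]=m\bigl[\,|m-1|\,\bigr]=m-p .
\]
The second formula holds for any path and any root operator that does not
annihilate it. Since $p+\min(1,m-p)=\min(2,m)$, it shows that the square of a
lowering root operator is given by the rule in (F1) with $1$ replaced by $2$.

Now $f_j$ subtracts $p\alpha_j$ from $\eta$, and so changes the function for
$h_k$ to $H+p$. Therefore $f_k^2$ subtracts
$\min(2,m+p)\alpha_k=2p\alpha_k$. The function for $h_j$ is now
$H-2p+2p=H$, so the last $f_j$ subtracts $p\alpha_j$ again. In total we have
subtracted $2p(\alpha_j+\alpha_k)=p\,\ha{\alpha}_j$.

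Finally, $\ti{f}_j$ and each $f_k$, $k\in O_j$, replace their function $H$ by
$H-2p$. So they can be iterated equally often.
\end{proof}

\begin{prop}\label{prop:reg}
Let $\CB$ be a regular $U_q'(\Fg)$-crystal with an action of $\omega$, and
let $j\in\ha{I}$.
\begin{itemize}
\item[\rm(1)] The set $\CB^\omega\cup\{\theta\}$ is stable under $\ti{e}_j$
and $\ti{f}_j$, and $\CB^\omega$ is a regular $U_q'(\ha{\Fg})$-crystal.
\item[\rm(2)] On $\CB^\omega$ we have $\ha{\ve}_j=\ve_k$ and
$\ha{\vp}_j=\vp_k$ for all $k\in O_j$.
\item[\rm(3)] On $\CB^\omega$ we have $\ti{e}_j^{\,\max}=e_{w_j}^{\max}$ and
$\ti{f}_j^{\,\max}=f_{w_j}^{\max}$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\ha{J}\subsetneq\ha{I}$ and $J:=\bigcup_{j\in\ha{J}}O_j$, and let $\CC$
be a $J$-component of $\CB$ that meets $\CB^\omega$. Then $\omega$ preserves
$\CC$ and fixes its highest element, whose weight $\lambda$ therefore lies in
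$\ha{P}_{\cl}$. Realize $\CC$ by paths as in (F1). The maps $\omega$ and
$\eta\mapsto\omega^*\circ\eta$ agree on $\CC$, since both fix $\eta_\lambda$
and turn $f_k$ into $f_{\omega(k)}$ for $k\in J$. Thus $\CC\cap\CB^\omega$ is
the set of symmetric paths in $\CC$.

By Lemma~\ref{lem:path}, this set together with $\theta$ is stable under
$\ti{e}_j$ and $\ti{f}_j$ for $j\in\ha{J}$, these act as the root operators
of $\ha{\Fg}$, and (2) holds on it. Apply the $\ti{e}_j$, $j\in\ha{J}$, to
one of its elements for as long as possible. By (2), the result is
annihilated by all $e_k$, $k\in J$, and so is $\eta_\lambda$. Hence
$\CC\cap\CB^\omega\cong\ha{\CB}_{\ha{J}}(\lambda)$ by (F1) for $\ha{\Fg}$.
As $\ha{J}$ and $\CC$ were arbitrary, (1) and (2) follow.

For (3), take $\ha{J}=\{j\}$. By (2) and (F2), both sides of the first
equality map $\CC\cap\CB^\omega$ to the highest element of $\CC$, and both
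sides of the second map it to the lowest.
\end{proof}

\subsection{Extremal elements.}
\label{subsec:ext}
We come to the main step.

\begin{lem}\label{lem:weyl}
Let $w\in W$ satisfy $w\alpha_k>0$ for all $k\in I_0$. Then there are
$x\in W$ and $j_1,\dots,j_l\in\ha{I}$ such that
\[
xw=w_{j_1}\cdots w_{j_l},\qquad
\ell(x)+\ell(w)=\ell(xw)=\ell(w_{j_1})+\dots+\ell(w_{j_l}).
\]
\end{lem}

\begin{proof}
Let $\Delta_0^+$ be the set of positive roots spanned by the $\alpha_k$,
$k\in I_0$. The positive real roots are $\alpha+n\delta$ with $n\ge0$ and
$-\alpha+n\delta$ with $n\ge1$, where $\alpha\in\Delta_0^+$. By hypothesis,
$w$ keeps those of the first kind positive. So the finite set $\Inv(w)$
consists of roots $-\alpha+n\delta$ with $n\le M$, for some integer $M\ge1$.
Put $\xi:=M\sum_{\alpha\in\Delta_0^+}\alpha$, and let $z\in W$ be the
translation acting on roots by $\beta\mapsto\beta+(\beta,\xi)\delta$. Since
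$(\alpha,\xi)\ge2M$ for $\alpha\in\Delta_0^+$, we have
$\Inv(w)\subset\Inv(z)$. By (F3), $z=xw$ with $\ell(z)=\ell(x)+\ell(w)$.

As $\omega^*\xi=\xi$, the element $z$ commutes with $\omega^*$ on roots.
Every $z$ with this property is a product of elements $w_j$ whose lengths add
up, by induction on $\ell(z)$. Indeed, if $z\ne1$, then $z^{-1}$ makes some
simple root negative, and hence all the simple roots in some orbit $O_j$.
Then $\Inv(w_j)\subset\Inv(z^{-1})$, so $\ell(z)=\ell(w_j)+\ell(w_jz)$ by
(F3), and $w_jz$ again commutes with $\omega^*$.
\end{proof}

In the next statement, $\Ext(\CB^\omega)$ refers to the
$U_q'(\ha{\Fg})$-crystal structure.

\begin{thm}\label{thm:ext}
Let $\CB$ be a regular $U_q'(\Fg)$-crystal satisfying {\rm(S1)}, with an
action of $\omega$. Then
\[
\Ext(\CB^\omega)=\CB^\omega\cap\Ext(\CB),
\]
and this set is nonempty if $\CB^\omega$ is nonempty.
\end{thm}

\begin{proof}
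Put $X:=\CB^\omega\cap\Ext(\CB)$. By Proposition~\ref{prop:reg}, each
$\ha{\ve}_j\ha{\vp}_j$ vanishes on $X$, and $X$ is stable under
$\ti{e}_j^{\,\max}$ and $\ti{f}_j^{\,\max}$. By \eqref{eq:ends} for
$\ha{\Fg}$, it follows that $X$ is a union of $\ha{W}$-orbits, and hence that
$X\subset\Ext(\CB^\omega)$.

\begin{claim}
Every $b\in\CB^\omega$ is carried into $X$ by a product of operators
$\ti{e}_j^{\,\max}$, $j\in\ha{I}$.
\end{claim}

By first applying these operators for $j\in\ha{I}_0$ for as long as they have
an effect, we may assume that $\ve_k(b)=0$ for all $k\in I_0$. By
Lemma~\ref{lem:reach}, there is a shortest $w\in W$ for which $e_w^{\max}b$
is extremal. Then $w\alpha_k>0$ for $k\in I_0$, since otherwise $wr_k$ would
be shorter and $e_w^{\max}b=e_{wr_k}^{\max}e_k^{\max}b=e_{wr_k}^{\max}b$.
Take $x$ and $j_1,\dots,j_l$ as in Lemma~\ref{lem:weyl}. By
Proposition~\ref{prop:reg}\,(3) and \eqref{eq:mult},
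\[
\ti{e}_{j_1}^{\,\max}\cdots\ti{e}_{j_l}^{\,\max}\,b
=e_{xw}^{\max}\,b=e_x^{\max}\bigl(e_w^{\max}b\bigr).
\]
The left-hand side lies in $\CB^\omega$ and the right-hand side in
$\Ext(\CB)$. This proves the claim.

In particular $X\ne\emptyset$ if $\CB^\omega\ne\emptyset$. If
$b\in\Ext(\CB^\omega)$, then the operators $\ti{e}_j^{\,\max}$ keep $b$ in
its $\ha{W}$-orbit. By the claim this orbit meets $X$, and so it is contained
in $X$.
\end{proof}

\section{Proof of perfectness.}
\label{sec:proof}

Let $\CB$ be as in Theorem~\ref{thm:general}. Stability and regularity of
$\CB^\omega$ are given by Proposition~\ref{prop:reg}\,(1). Two conditions
remain.

\subsection{Level and bijectivity.}
\label{subsec:bij}
By Proposition~\ref{prop:reg}\,(2), we have $\ha{\ve}(b)=\ve(b)$ and
$\ha{\vp}(b)=\vp(b)$ for $b\in\CB^\omega$. By \eqref{eq:ident}, it follows
that $\ha{\ve}(b)(\ha{c}\,)\ge s$, with equality exactly on
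$\CB^\omega\cap\CB_{\min}$. The bijections
$\ve,\vp:\CB_{\min}\to(P_{\cl}^+)_s$ intertwine $\omega$ with $\omega^*$ by
\eqref{eq:action}. So they restrict to bijections between the fixed point
sets,
\[
\ha{\ve},\ \ha{\vp}:\ \CB^\omega\cap\CB_{\min}\longrightarrow
(\ha{P}_{\cl}^+)_s .
\]
The target contains $s\ha{\Lambda}_0$. Hence $\CB^\omega$ is nonempty and has
level $s$.

\subsection{Simplicity.}
Condition (S1) for $\CB^\omega$ follows from \eqref{eq:ident}. By
Theorem~\ref{thm:ext}, $\Ext(\CB^\omega)$ is a nonempty subset of
$\Ext(\CB)$, so (S3) is inherited from $\CB$. Each $\ha{W}$-orbit in
$\Ext(\CB^\omega)$ contains an element whose weight is $\ha{I}_0$-dominant,
that is, $I_0$-dominant. Any two such elements lie in one $W$-orbit, by (S2)
for $\CB$. They therefore have the same weight, and coincide by (S3) for
$\CB$. This gives (S2) for $\CB^\omega$, and completes the proof of
Theorems~\ref{thm:general} and~\ref{thm:main}. \qed

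\end{document}
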